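# The best rank-one approximation ratio beyond binary forms and ternary cubics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev, Kozhasov and Uschmajew proved that Chebyshev forms minimize the ratio of the uniform norm to the Bombieri norm among binary forms and among ternary cubics. We extend their binary inequality to all degrees and dimensions and classify the cases of equality. This gives eight further exact values and the exact order of growth in every fixed dimension. We prove that the Chebyshev cubic is extremal exactly for $n\le4$, and the Chebyshev quartic exactly for $n\le3$. We also extend their $3\times3\times3$ theorem to tensors of every order with dimensions in $\{1,2,3,4,7,8\}$.

## 1. Known and new results

Let $P_{d,n}$ be the space of real forms $p=\sum c_\alpha x^\alpha$ of degree $d$ in $n\ge2$ variables. Put
$$\|p\|_\infty=\max_{|x|=1}|p(x)|,\qquad \|p\|_B^2=\sum_\alpha\frac{\alpha!}{d!}c_\alpha^2,\qquad M_{d,n}=\max_{p\ne0}\frac{\|p\|_B^2}{\|p\|_\infty^2}.$$
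Maximizers are called *extremal*. Write $p(x)=A(x,\dots,x)$ with $A$ a symmetric tensor. Then $\|p\|_B$ is the Frobenius norm $\|A\|_F$, and Banach's theorem [Ba] says that
$$\|p\|_\infty=\|A\|_2:=\max_{|v_1|=\dots=|v_d|=1}|A(v_1,\dots,v_d)|. \tag{1}$$
Thus $M_{d,n}^{-1/2}$ is Qi's best rank-one approximation ratio [Qi] of $\mathrm{Sym}^d(\mathbb R^n)$. The Chebyshev form
$$C_{d,n}=\sum_k(-1)^k\binom d{2k}x_1^{d-2k}(x_2^2+\dots+x_n^2)^k$$
has uniform norm $1$.

For a format $\mathbf n=(n_1,\dots,n_d)$, let $M(\mathbf n)$ be the maximum of $\|T\|_F^2/\|T\|_2^2$ over all nonzero real tensors of that format. Let $R(\mathbf n)$ be the maximal orthogonal rank: the least $r$ such that every such tensor is a sum of at most $r$ pairwise orthogonal rank-one tensors. Always $M(\mathbf n)\le R(\mathbf n)$.

### Previous results

The best results I know of are the following.

* Agrachev, Kozhasov and Uschmajew [AKU] proved $M_{d,2}=2^{d-1}$ and $M_{3,3}=M(3,3,3)=R(3,3,3)=7$, with Chebyshev forms extremal. They showed that $C_{3,n}$ is always locally extremal, but is not extremal for large $n$, for example $n=1024$.
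* Kozhasov and Tonelli-Cueto [KT] proved, for $d\ge3$,
$$\frac{2^d}{36\,n\ln d}\binom{d+n/2-1}{d}\le M_{d,n}\le\min\Big\{2^d\binom{d+n-1}{d},\ n^{d-1}\Big\}. \tag{2}$$
* Tkachev [Tk] proved that Cartan's isoparametric cubics are optimal among *harmonic* cubics for $n=5,8,14,26$.
* For general tensors, $M(n,\dots,n)=n^{d-1}$ when $n=1,2,4,8$ [H2, LNSU]. Third-order formats with $n_j\le4$, and the formats $(n,n,2)$, are treated in [KP, KM, AKU].
* Hildebrand [H1, H2] had obtained $M(3,3,3)=7$ and $M(3,3,3,3)=21$. He constructed quaternionic tensors showing $M(3,\dots,3)\ge\lceil3^d/4\rceil$. For $d\ge5$ this is smaller than the upper bound $7\cdot3^{d-3}$ obtained by slicing.

### New results

Put
$$U_{d,n}=\frac{n(n+2)\cdots(n+2d-4)}{(d-1)!}.$$

**Theorem 1.** For all $d,n\ge2$,
$$\frac{\Gamma(n/2)^2}{(n-2)!}\,U_{d,n}\ \le\ \|C_{d,n}\|_B^2\ \le\ M_{d,n}\ \le\ U_{d,n}.$$
For $d,n\ge3$, the equality $M_{d,n}=U_{d,n}$ holds exactly in the following cases.

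| $(d,n)$ | (3,5) | (3,8) | (3,14) | (3,26) | (4,6) | (4,10) | (6,8) | (6,14) |
|---|---|---|---|---|---|---|---|---|
| $M_{d,n}$ | 35/2 | 40 | 112 | 364 | 80 | 280 | 1792 | 14784 |

In these cases the extremal forms of uniform norm $1$ are exactly the harmonic Cartan–Münzner polynomials, that is, the solutions of
$$|\nabla p|^2=d^2|x|^{2d-2},\qquad\Delta p=0. \tag{3}$$

For $n=2$ all four quantities in Theorem 1 equal $2^{d-1}$, which is the binary inequality of [AKU]. For each fixed $n$ the theorem gives
$$M_{d,n}\asymp2^dd^{\,n/2-1}\qquad(d\to\infty),$$
whereas (2) leaves a gap of order $d^{n/2}\ln d$. For fixed $d$ and $n\to\infty$, it improves the upper bound in (2) by the factor $(d-1)!$. Together with the lower bound in (2), it determines every $M_{d,n}$ with $d\ge 3$ up to a factor $36\min(n,d)\ln d$.

**Theorem 2.** We have $M_{3,4}=10$ and $M_{4,3}=47/3$. The form $C_{3,n}$ is extremal if and only if $n\le4$. The form $C_{4,n}$ is extremal if and only if $n\le3$.

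Let $\oplus$ denote bitwise addition modulo $2$, and put
$$\nu(\mathbf n)=\#\{(i_1,\dots,i_d):0\le i_j<n_j,\ i_1\oplus\dots\oplus i_d=0\}.$$

**Theorem 3.** If all $n_j\in\{1,2,3,4,7,8\}$, then $M(\mathbf n)=R(\mathbf n)=\nu(\mathbf n)$. In particular, in every order $d$,
$$M(3,\dots,3)=R(3,\dots,3)=\lceil3^d/4\rceil,\qquad M(7,\dots,7)=R(7,\dots,7)=\lceil7^d/8\rceil.$$
For every odd $n\ge3$ we have $R(n,\dots,n)\le\lceil n^d/(n+1)\rceil$.

I do not decide whether $C_{d,3}$ is extremal for $d\ge5$. Theorem 1 gives $\|C_{d,3}\|_B^2\ge\frac\pi4M_{d,3}$ for all $d$.

Throughout, $\mathbb E$ denotes the mean over the unit sphere.

## 2. Proof of Theorem 1

**Upper bound.** Let $q=\sum c_\alpha x^\alpha\in P_{k,n}$. Put $\tilde q=e^{-\Delta/2}q=\sum c_\alpha \mathrm{He}_\alpha$, where the $\mathrm{He}_\alpha$ are the monic Hermite polynomials.

In $L^2$ of the standard Gaussian measure, $\tilde q$ has squared norm $\sum\alpha!\,c_\alpha^2=k!\|q\|_B^2$. It is orthogonal to $q-\tilde q$, which has lower degree. The squared Gaussian norm of $q$ is $n(n+2)\cdots(n+2k-2)\,\mathbb Eq^2$. Hence
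$$\|q\|_B^2\le U_{k+1,n}\,\mathbb Eq^2,\qquad\text{with equality if and only if }\Delta q=0. \tag{4}$$

Let $\|p\|_\infty=1$ and $q_i=\partial_ip/d=A(e_i,x,\dots,x)$. By (1), $\sum q_i^2\le1$ on the sphere. This is Kellogg's inequality, which Tkachev also uses for harmonic cubics. By (4),
$$\|p\|_B^2=\sum_i\|q_i\|_B^2\le U_{d,n}\,\mathbb E\sum_iq_i^2\le U_{d,n}.$$
Equality means that $|\nabla p|=d$ on the sphere and $\nabla\Delta p=0$. For $d\ge3$ this is (3). Conversely, (3) implies $\|p\|_\infty=1$, by Euler's identity at a maximum point of $|p|$.

**Cases of equality.** We use two classical results on compact isoparametric hypersurfaces of $S^{n-1}$ having $g\ge3$ distinct principal curvatures, all of the same multiplicity $m$. Here $n=gm+2$.

* Such hypersurfaces exist exactly for $g=3$ with $m\in\{1,2,4,8\}$, and for $g\in\{4,6\}$ with $m\in\{1,2\}$. This is due to Cartan, Münzner [Mü], Abresch [Ab] and Grove–Halperin [GH]; see [CR, Ch. 3].
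* Each is a level set of a form of degree $d=g$ satisfying (3) [Mü].

So equality holds in the eight listed cases.

Conversely, let $p$ satisfy (3) with $d,n\ge3$. Near its zero set on the sphere write $p=\cos d\theta$. In terms of the spherical gradient and Laplacian, (3) gives
$$|\nabla_S\theta|=1,\qquad\Delta_S\theta=(n-2)\cot d\theta.$$
The level sets are therefore parallel. Along a normal geodesic their principal curvatures have the form $\cot(\theta-\theta_j)$, and
$$\sum_{j=1}^{n-2}\cot(\theta-\theta_j)=(n-2)\cot d\theta.$$
Compare the poles and residues of these meromorphic functions. The $\theta_j$ are the numbers $k\pi/d$ modulo $\pi$, each with multiplicity $(n-2)/d$. Thus a component of the zero set is isoparametric with $g=d$ and equal multiplicities, and $(d,n)$ is in the list.

**Lower bound.** For $n=2$ we have $\|C_{d,2}\|_B^2=\sum_k\binom d{2k}=2^{d-1}$.

For $n\ge3$ put $\beta=n/2-1$. Let $Z\in P_{d,n}$ be the zonal harmonic about $e_1$ given by the Gegenbauer polynomial of degree $d$ and parameter $\beta$. With rising factorials, $Z(e_1)=(2\beta)_d/d!$, and
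$$Z\equiv\frac{2^d(\beta)_d}{d!}x_1^d,\qquad C_{d,n}\equiv2^{d-1}x_1^d\pmod{|x|^2}.$$
In the Bombieri product, $Z$ is orthogonal to multiples of $|x|^2$, and $\langle Z,x_1^d\rangle_B=Z(e_1)$. Hence
$$\|C_{d,n}\|_B^2\ge\frac{\langle C_{d,n},Z\rangle_B^2}{\|Z\|_B^2}=2^{d-2}\frac{(2\beta)_d}{(\beta)_d}=U_{d,n}\prod_{j=0}^{d-2}\frac{(j+1)(j+n-1)}{(j+n/2)^2}.$$
Each factor is at most $1$, and the infinite product equals $\Gamma(n/2)^2/(n-2)!$. ∎

## 3. Quaternary cubics: $M_{3,4}=10$

We have $\|C_{3,4}\|_B^2=10$. Suppose, for a contradiction, that an extremal tensor $A\in\mathrm{Sym}^3(\mathbb R^4)$ has $\|A\|_2=1$ and $s=\|A\|_F^2>10$.

### Step 1: choosing a maximum point

By [AKU, Theorem 1.11], an extremal symmetric tensor, multiplied by $\|A\|_2^2/\|A\|_F^2$, is a convex combination of its symmetric best rank-one approximations. Thus
$$A=\sum_k\mu_kz_k^{\otimes3},\qquad\mu_k>0,\quad\sum_k\mu_k=s,\quad|z_k|=A(z_k,z_k,z_k)=1.$$
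By Lagrange's rule, $A(z_k,z_k,\cdot)=z_k$. Therefore the form $K(x,y)=\langle A(x,\cdot,\cdot),A(y,\cdot,\cdot)\rangle_F$ has matrix $\sum\mu_kz_kz_k^T$, and
$$\sum_k\mu_kK(z_k,z_k)=\operatorname{tr}K^2\ge s^2/4.$$
So some $z=z_k$ has $K(z,z)>5/2$.

On $V=z^\perp\cong\mathbb R^3$ define
$$L=A(z,\cdot,\cdot)|_V,\qquad X=\tfrac23(I+L),\qquad q=\tfrac2{\sqrt3}A|_V.$$
By (1) and the second-order condition at $z$, we have $-I\preceq L\preceq I/2$. Hence $0\preceq X\preceq I$.

Put $N(t)=t(4-3t)$, so that $I-L^2=\frac34N(X)$. Since $K(z,z)=1+\operatorname{tr}L^2$,
$$\operatorname{tr}N(X)<2. \tag{5}$$
Also
$$s=1+3\operatorname{tr}L^2+\tfrac34\|q\|_F^2=10+\tfrac34\big(\|q\|_F^2-3\operatorname{tr}N(X)\big).$$
We reach a contradiction by proving
$$\|q\|_F^2\le3\operatorname{tr}N(X). \tag{6}$$

### Step 2: bounds for the entries of $q$

For $y,v\in V$ put
$$\sigma(y)=\langle Xy,y\rangle^{1/2},\qquad\gamma(y)=\langle(I-X)y,y\rangle^{1/2},$$
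$$m(y,v)=2\sigma(y)\gamma(y)\sigma(v)+\sigma(y)^2\gamma(v).$$
For unit vectors $y,v$, Cauchy–Schwarz gives $m(y,v)^2\le N(\sigma(y)^2)$.

**Lemma 4.**

(a) $|q(y,y,v)|\le m(y,v)$ for all $y,v\in V$.

(b) If $y,v$ are orthonormal and $\langle Xy,v\rangle=0$, then for some $u\in[0,1]$,
$$q(y,y,v)^2\le(1-u)\,m(y,v)^2,\qquad q(v,v,y)^2\le u\,m(v,y)^2.$$

*Proof.* Let $|y|=1$, $\lambda=\langle Ly,y\rangle$ and $Q=A(y,y,y)$. Apply $|A(x,x,\cdot)|\le|x|^2$ to $x=tz+y$. This gives
$$(t^2+\lambda)^2+(2t\lambda+Q)^2\le(t^2+1)^2\qquad(t\in\mathbb R).$$
The inequality is quadratic in $t$, and its discriminant condition reduces to $Q^2\le(1+\lambda)^2(1-2\lambda)$. Equivalently,
$$|q(y,y,y)|\le3\sigma(y)^2\gamma(y). \tag{7}$$

We polarize (7) by a classical Bernstein-type majorization argument; see [RS]. We may assume that $y,v$ are independent. We may also assume that $\sigma^2$ and $\gamma^2$ are positive definite: add $\varepsilon|\cdot|^2$ to both and let $\varepsilon\to0$ at the end.

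On the plane spanned by $y,v$, choose real-linear maps $\ell_1,\ell_2$ to $\mathbb C$ with $|\ell_1|=\sigma$, $|\ell_2|=\gamma$ and $\operatorname{Im}(\ell_j(v)/\ell_j(y))>0$. Let $\Phi$ be the symmetric trilinear form of the cubic $3\ell_1^2\ell_2$.

Evaluate the cubics of $q$ and $\Phi$ at $ty+v$, obtaining polynomials $q(t)$ and $\Phi(t)$. The latter has degree $3$, and its zeros lie in the open lower half-plane. By (7) and the maximum principle, $|q(t)|\le|\Phi(t)|$ in the closed upper half-plane. So $\Phi-\zeta q$ has no zero there when $|\zeta|<1$.

The Grace–Walsh–Szegő theorem [RS] says that if a polynomial has no zero in a half-plane, then its symmetric multiaffine polarization has no zero with all variables in that half-plane. Apply it for every $|\zeta|<1$, and use homogeneity and continuity. We obtain
$$|q(v_1,v_2,v_3)|\le|\Phi(v_1,v_2,v_3)|$$
for all real $v_1,v_2,v_3$ in the plane. Part (a) follows from the triangle inequality.

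For (b), take $\ell_1(y)=\sigma(y)$, $\ell_1(v)=i\sigma(v)$, $\ell_2(y)=\gamma(y)$ and $\ell_2(v)=i\gamma(v)$. The triple $(y,v,\alpha y+\beta v)$ gives
$$\big(\alpha\,q(y,y,v)+\beta\,q(v,v,y)\big)^2\le\alpha^2m(y,v)^2+\beta^2m(v,y)^2$$
for all real $\alpha,\beta$. This is (b). ∎

### Step 3: proof of (6)

Let $\xi_1\le\xi_2\le\xi_3$ be the eigenvalues of $X$. Note that $N(t)\ge3t$ on $[0,\frac13]$ and $N(t)\ge1$ on $[\frac13,1]$.

*Case $\xi_3\le\frac13$.* For unit $y,v$ we have $m(y,v)\le\sqrt3\,\sigma(y)$. Apply Lemma 4(a) to an orthonormal eigenbasis of $q(\cdot,\cdot,v)$. This gives
$$\|q(\cdot,\cdot,v)\|_F^2\le3\operatorname{tr}X\le\operatorname{tr}N(X).$$
Summing over three orthonormal vectors $v$ gives (6).

*Case $\xi_3>\frac13$.* By (5), $N(\xi_1)+N(\xi_2)<1$, so $\xi_1+\xi_2<\frac13$. Let $f_3$ be a unit eigenvector for $\xi_3$. Diagonalize $q(\cdot,\cdot,f_3)$ on $f_3^\perp$. This gives an orthonormal basis $f_1,f_2,f_3$ of $V$ in which $q_{123}=0$.

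In this basis put $x_i=X_{ii}$ and $N_i=N(x_i)$. Then
$$x_1+x_2<\tfrac13,\qquad X_{12}^2\le x_1x_2,\qquad N_3\ge1.$$
Define
$$\delta_i=N_i-\sum_kq_{iik}^2\quad(i=1,2,3),\qquad u_i=q_{33i}^2/N_3\quad(i=1,2).$$
Lemma 4 gives $\delta_i\ge0$, hence $u_1+u_2\le1$. It also gives
$$q_{ii3}^2\le(1-u_i)N_i\qquad(i=1,2). \tag{8}$$
Since $q_{123}=0$ and $\delta_3+q_{333}^2=N_3(1-u_1-u_2)$, we have
$$\begin{aligned}\operatorname{tr}N(X)-\tfrac13\|q\|_F^2&=\sum_i\delta_i+\tfrac23\sum_iq_{iii}^2-6X_{12}^2\\&\ge\delta_1+\delta_2+\tfrac23(1-u_1-u_2)-6x_1x_2.\end{aligned} \tag{9}$$
If $x_1x_2=0$, we are done. Otherwise put $\tau=8x_1x_2\in(0,\frac29)$. For $\{i,j\}=\{1,2\}$ set
$$\theta=\frac\tau{N_i}=\frac{8x_j}{4-3x_i},\qquad\eta=1-\frac32\theta\ge\frac{9x_i}{4-3x_i}>0.$$
For $v\in V$ we have $\gamma(v)^2\ge\frac23(v_1^2+v_2^2)$. Therefore
$$\sigma(v)^2+\eta\gamma(v)^2\le(1-\theta)(v_1^2+v_2^2)+v_3^2.$$
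By Lemma 4(a) and Cauchy–Schwarz,
$$q(f_i,f_i,v)^2\le\big(4x_i(1-x_i)+x_i^2/\eta\big)\big(\sigma(v)^2+\eta\gamma(v)^2\big).$$
Combining these and optimizing over $v$ yields
$$\frac{q_{ii1}^2+q_{ii2}^2}{1-\theta}+q_{ii3}^2\le N_i+\frac{3\theta x_i^2}{2\eta}.$$
Multiply by $1-\theta=\frac13+\frac23\eta$ and add $\theta$ times (8). The result is
$$\delta_i\ge\tau u_i-\frac{\theta x_i^2}{2\eta}-\theta x_i^2\ge\tau\Big(u_i-\frac1{18}-\frac{x_i}3\Big).$$
Since $\tau<\frac23$, the right side of (9) is at least
$$\tfrac79\tau-6x_1x_2=\tfrac29x_1x_2\ge0.$$
This proves (6), and hence $M_{3,4}=10$. ∎

## 4. Ternary quartics: $M_{4,3}=47/3$

We have $\|C_{4,3}\|_B^2=47/3$. Let $p\in P_{4,3}$ with $\|p\|_\infty=1$. On $S^2$ write $p=u+v+w$, where $u,v$ are spherical harmonics of degrees $4,2$ and $w$ is constant. Changing the sign of $p$ if necessary, assume $w\ge0$.

Put $a=\mathbb Eu^2$ and $b=\mathbb Ev^2$. By Schur's lemma,
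$$\|p\|_B^2=\tfrac{315}8a+\tfrac{35}4b+5w^2. \tag{10}$$
The constants come from (4) and the test forms $|x|^2x_1x_2$ and $|x|^4$.

### Step 1: pointwise constraints

By (1), the symmetric matrix $H(x)=A(x,x,\cdot,\cdot)$ is a contraction for $x\in S^2$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of its eigenvalues. Put
$$\delta=1-|Hx|^2,\qquad g=1+s_2,\qquad h=s_1+s_3.$$
Then $\delta\ge0$. Also $|h|\le g$, because $g\pm h=\det(I\pm H)$. Write $D=\mathbb E\delta$ and $G=\mathbb Eg$.

In this section $\nabla$ and $\Delta$ are taken on $S^2$. In the splitting $\mathbb Rx\oplus x^\perp$,
$$12H=\begin{pmatrix}12p&3\nabla p^T\\3\nabla p&\nabla^2p+4pI\end{pmatrix}.$$
Consequently $12s_1=20p+\Delta p$, and
$$\begin{aligned}16(1-\delta)&=16p^2+|\nabla p|^2,\\144(g-1)&=112p^2+16p\Delta p-9|\nabla p|^2+\det\nabla^2p,\\1728(s_3-ps_2)&=-1152p^3-144p^2\Delta p+(72p-9\Delta p)|\nabla p|^2+9\nabla^2p(\nabla p,\nabla p).\end{aligned}$$

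### Step 2: integral identities

Integration by parts gives
$$\mathbb E[p^2\Delta p]=-2\mathbb E[p|\nabla p|^2],\qquad\mathbb E[\nabla^2p(\nabla p,\nabla p)]=-\tfrac12\mathbb E[|\nabla p|^2\Delta p].$$
Hence $\mathbb E[s_3-ps_2]=-\mathbb E[(1-\delta)(\frac23p+\frac18\Delta p)]$. Since $\mathbb Es_1=\frac53w$, $\Delta u=-20u$ and $\Delta v=-6v$, this becomes
$$\mathbb Eh=\mathbb E[gp]+\mathbb E\big[\delta\,(-\tfrac{11}6u-\tfrac1{12}v+\tfrac23w)\big]. \tag{11}$$

Next, suppose $\Delta f_i=-\lambda_if_i$ for $i=1,2,3$, and put $\mu=\frac12(\lambda_1+\lambda_2-\lambda_3)$. Integration by parts and Bochner's formula give
$$\mathbb E[\langle\nabla f_1,\nabla f_2\rangle f_3]=\mu\,\mathbb E[f_1f_2f_3],\qquad\mathbb E[\langle\nabla^2f_1,\nabla^2f_2\rangle f_3]=\mu(\mu-1)\,\mathbb E[f_1f_2f_3].$$
Also $2\det\nabla^2p=(\Delta p)^2-|\nabla^2p|^2$. So each ordered pair $(f_1,f_2)$ of components of $p$ contributes $(16+\mu)\mathbb E[f_1f_2f_3]$ to $16\,\mathbb E[(1-\delta)f_3]$. Its contribution to $144\,\mathbb E[(g-1)f_3]$ is
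$$\Big(112-8(\lambda_1+\lambda_2)-9\mu+\tfrac12(\lambda_1\lambda_2-\mu^2+\mu)\Big)\mathbb E[f_1f_2f_3].$$
Taking $f_3=1$ gives
$$16(1-D)=36a+22b+16w^2,\qquad144(1-G)=378a+35b-112w^2. \tag{12}$$
Put $I_1=\mathbb Eu^3$, $I_2=\mathbb Eu^2v$, $I_3=\mathbb Euv^2$ and $I_4=\mathbb Ev^3$. Taking $f_3=u$ and $f_3=v$ gives
$$\begin{aligned}-16\,\mathbb E[\delta u]&=26I_1+38I_2+12I_3+32wa,\\-16\,\mathbb E[\delta v]&=33I_2+52I_3+19I_4+32wb,\\144\,\mathbb E[gu]&=-143I_1-132I_2+60I_3-96wa,\\144\,\mathbb E[gv]&=-297I_2-342I_3+4I_4+128wb.\end{aligned}$$
Add these with weights $\frac{825}{16},-\frac12,\frac{75}8,\frac{19}8$. The terms $I_1,I_2,I_4$ cancel:
$$343I_3+w(750a+288b)=\mathbb E[\delta(8v-825u)]+\mathbb E[g(1350u+342v)].$$
Eliminating $\mathbb E[\delta u]$ by (11), we get
$$\begin{aligned}343I_3+w(750a+288b)={}&450\,\mathbb Eh-450wG-300wD\\&+\mathbb E[g(900u-108v)]+\tfrac{91}2\mathbb E[\delta v].\end{aligned} \tag{13}$$

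### Step 3: two estimates

For every ternary quadratic form $f$,
$$|\mathbb E[uf^2]|\le\tfrac67\sqrt a\,\mathbb Ef^2. \tag{14}$$
To prove this, we may remove the constant spherical component of $f$. Then $f$ is given by a traceless symmetric $3\times3$ matrix $Q$.

The squared $L^2$ norm of the degree-$4$ component of $f^2$ is a quartic orthogonal invariant of $Q$. The invariants are generated by $\operatorname{tr}Q^2$ and $\operatorname{tr}Q^3$, so this one is a fixed multiple of $(\mathbb Ef^2)^2$. The Legendre expansion $P_2^2=\frac{18}{35}P_4+\frac27P_2+\frac15$ shows that the multiple is $(6/7)^2$. Now (14) follows from Cauchy–Schwarz.

The function $g$ is the restriction of a nonnegative ternary quartic form. By Hilbert's theorem, every such form is a sum of squares of quadratic forms. Thus (14) gives
$$|I_3|\le\tfrac67\sqrt a\,b,\qquad\mathbb E[gu]\le\tfrac67\sqrt a\,G. \tag{15}$$

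### Step 4: conclusion

Put $z=w^2-\frac1{225}$, $a_0=(\frac{64}{105})^2$ and $b_0=\frac{256}{2205}$. Solving (12) and substituting in (10) gives
$$441(a-a_0)=35D-198G+189z,\qquad49(b_0-b)=42D-36G+70z,$$
$$8\big(\|p\|_B^2-\tfrac{47}3\big)=75z-35D-90G.$$
Suppose that $\|p\|_B^2>47/3$, that is, $35D+90G<75z$. Then $w>\frac1{15}$ and $G<\frac56z$. Hence
$$a\ge a_0,\qquad b_0-b\ge\tfrac{40}{49}z.$$
Since $b\ge0$, we get $z\le\frac{32}{225}$, so $w<0.39$. Moreover $\sqrt a\le\frac23$ by (12). The addition theorem for spherical harmonics gives $|v|\le\sqrt{5b}\le\frac{16}{21}$.

Put $\Psi=w(750a+288b)-294\sqrt a\,b$. By (13), (15) and $h\le g$,
$$\Psi\le35D+(1047-450w)G<\tfrac56(1047-450w)z. \tag{16}$$
The last step uses $1047-450w\ge90$.

On the other hand, for $a\ge a_0$ we have $\partial\Psi/\partial a=750w-147b/\sqrt a\ge50-28>0$. Replacing $a$ by $a_0$ gives
$$\Psi\ge(w-\tfrac1{15})(750a_0+288b)+160(b_0-b)\ge278(w-\tfrac1{15})+130z.$$
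Compare this with (16) and divide by $w-\frac1{15}$:
$$278<(w+\tfrac1{15})(742.5-375w).$$
The right side is increasing on $[0,0.39]$ and is less than $273$ at $w=0.39$. This contradiction proves $M_{4,3}=47/3$. ∎

## 5. End of the proof of Theorem 2

Sections 3 and 4, together with [AKU], prove the extremality assertions. It remains to beat the Chebyshev forms in higher dimensions.

**Cubics, $n\ge5$.** For $t\in\mathbb R$, $y\in\mathbb R^2$ and $z\in\mathbb R^{n-3}$, extend Cartan's cubic as
$$p=t^3-3t|z|^2+\tfrac32t|y|^2+\tfrac{3\sqrt3}2\big(z_1(y_1^2-y_2^2)+2z_2y_1y_2\big).$$
Its value lies between the two numbers
$$t^3-3t|z|^2+\tfrac32|y|^2(t\pm\sqrt3|z|).$$
These are values of $C_{3,3}$ at the point $(t,|z|,|y|)$ after rotating its first two coordinates by $\pm120^\circ$. Hence $\|p\|_\infty=1$, while
$$\|p\|_B^2=3n+\tfrac52>3n-2=\|C_{3,n}\|_B^2.$$

**Quartics, $n\ge4$.** For $y\in\mathbb R^k$ and $z\in\mathbb R^{n-k}$, the form $|y|^4-6|y|^2|z|^2+|z|^4$ has uniform norm $1$. Its squared Bombieri norm is $\frac13\big(n(n+2)+16k(n-k)\big)$. The choice $k=1$ gives $C_{4,n}$, and $k=2$ gives a strictly larger value. ∎

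## 6. Proof of Theorem 3

We prove the upper bound for a class of nonlinear functions, which makes an induction on the order possible.

Let $S_{\mathbf n}=S^{n_1-1}\times\dots\times S^{n_d-1}$ and $|\mathbf n|=n_1\cdots n_d$. A *product basis* is a set of $|\mathbf n|$ points of $S_{\mathbf n}$ whose rank-one tensors are orthonormal. Call $f:S_{\mathbf n}\to\mathbb R$ *admissible* if it is continuous and odd in each variable.

Let $\kappa(\mathbf n)$ be the least $r$ such that every admissible $f$ is nonzero on at most $r$ points of some product basis. This number does not depend on the order of the $n_j$. For the empty format, $S_{\mathbf n}$ is a point and $|\mathbf n|=\kappa=\nu=1$.

Multilinear forms are admissible. Expanding a tensor in a suitable product basis gives
$$M(\mathbf n)\le R(\mathbf n)\le\kappa(\mathbf n). \tag{17}$$

**Lemma 5.** For every format $\mathbf m$:

(a) $\kappa(n,\mathbf m)\le|\mathbf m|$ for all $n$;

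(b) $\kappa(n,n,\mathbf m)\le(n-1)|\mathbf m|+\kappa(\mathbf m)$ for odd $n\ge3$.

*Proof.* (a) A continuous odd function has a zero on every sphere of positive dimension. Choosing zeros successively, we see that on $S^{n-1}$ it vanishes on all but at most one vector of some orthonormal basis. Apply this to $f(\cdot,w)$ for each $w$ in a fixed product basis of $S_{\mathbf m}$.

(b) Let $f(x,y,w)$ be admissible. For $w\in S_{\mathbf m}$ consider the odd map
$$F_w:S^{n-1}\to\mathbb R^n,\qquad F_w(x)=\big(f(x,e_1,w),\dots,f(x,e_n,w)\big).$$
If $F_w$ has a zero, put $\varphi(w)=0$. Otherwise $F_w/|F_w|$ is an odd self-map of the sphere. By Borsuk's theorem its degree is odd, and in particular nonzero. In that case put
$$\varphi(w)=\operatorname{sign}\big(\deg(F_w/|F_w|)\big)\cdot\min_x|F_w(x)|.$$
The minimum is continuous in $w$, and the degree is locally constant where the minimum is positive. So $\varphi$ is continuous.

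Changing the sign of one variable of $w$ replaces $F_w$ by $-F_w$. Since $n$ is odd, this reverses the degree. Thus $\varphi$ is admissible, and it vanishes exactly when $F_w$ has a zero.

Choose a product basis of $S_{\mathbf m}$ on which $\varphi$ has at most $\kappa(\mathbf m)$ nonzero values. For each $w$ in it, choose a product basis in $(x,y)$ as follows.

* If $\varphi(w)\ne0$, use (a). Then $f(\cdot,\cdot,w)$ has at most $n$ nonzero values.
* If $\varphi(w)=0$, take an orthonormal basis $x_1,\dots,x_n$ with $F_w(x_1)=0$. Pair $x_1$ with $e_1,\dots,e_n$. Pair every other $x_i$ with an orthonormal basis on which $f(x_i,\cdot,w)$ is nonzero at most once. Now there are at most $n-1$ nonzero values.

The union is a product basis on which $f$ has at most $(n-1)|\mathbf m|+\kappa(\mathbf m)$ nonzero values. ∎

The sequence $K_d=\lceil n^d/(n+1)\rceil$ satisfies
$$K_0=K_1=1,\qquad K_d=(n-1)n^{d-2}+K_{d-2}.$$
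So Lemma 5 and (17) give $R(n,\dots,n)\le K_d$ for every odd $n\ge3$.

**Lower bound.** We use the octonionic version of Hildebrand's construction [H2]. The octonions have a multiplicative norm and an orthonormal basis $e_0=1,e_1,\dots,e_7$ with $e_ie_j=\pm e_{i\oplus j}$. For $n_j\le8$ define
$$T(x_1,\dots,x_d)=\operatorname{Re}\big((\cdots(x_1x_2)\cdots)x_d\big),\qquad x_j\in\operatorname{span}(e_0,\dots,e_{n_j-1}).$$
Then $\|T\|_2=1$. The tensor $T$ has exactly $\nu(\mathbf n)$ nonzero entries, all equal to $\pm1$. Hence $\nu(\mathbf n)\le M(\mathbf n)$.

**Matching the bounds.** Let all $n_j\in\{1,2,3,4,7,8\}$. We prove $\kappa(\mathbf n)\le\nu(\mathbf n)$ by induction on $d$. Let $n$ be the largest dimension.

Suppose first that $n$ is a power of $2$, or that $n\in\{3,7\}$ occurs only once. Write $\mathbf n=(n,\mathbf m)$. The $\oplus$-sum of any index tuple for $\mathbf m$ is less than $n$. So $\nu(\mathbf n)=|\mathbf m|$, and Lemma 5(a) applies.

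Otherwise $\mathbf n=(n,n,\mathbf m)$ with $n\in\{3,7\}$. The $\oplus$-sum $k$ of an index tuple for $\mathbf m$ lies in $\{0,\dots,n\}$. The equation $i\oplus j=k$ with $0\le i,j<n$ has $n$ solutions if $k=0$, and $n-1$ solutions otherwise. Thus
$$\nu(n,n,\mathbf m)=(n-1)|\mathbf m|+\nu(\mathbf m),$$
and Lemma 5(b) completes the induction.

Together with (17), this gives $M=R=\nu$. The last recursion also gives $\nu(n,\dots,n)=K_d$ for $n=3,7$. ∎
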